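\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\connsum}{\mathbin{\#}}
\newcommand{\hodge}{{\star}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Almost periodic forms and UQR non-ellipticity]{Almost periodic forms and a short proof that $(\mathbb{S}^2 \times \mathbb{S}^2) \mathbin{\#} (\mathbb{S}^2 \times \mathbb{S}^2)$ is not uniformly quasiregularly elliptic}
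\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kangasniemi's theorem that a closed uniformly quasiregularly elliptic $4$-manifold has $b_2^\pm \in \{0,1,3\}$, and hence cannot be $(\S^2 \times \S^2) \connsum (\S^2 \times \S^2)$. It rests on one observation: a differential form whose orbit under the normalized pull-back is relatively compact is automatically closed. Apart from basic properties of quasiregular maps, the proof needs only the classical Hodge theorem.

The same observation shows that the real cohomology algebra of a closed uniformly quasiregularly elliptic $n$-manifold is the algebra of invariants in $\wedge^* \R^n$ of a closed subgroup of $\SO(n)$. This recovers Kangasniemi's Clifford obstruction for these manifolds in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be oriented Riemannian manifolds of dimension $n \geq 2$. A continuous map $f \in W^{1,n}_{\mathrm{loc}}(M,N)$ is \emph{$K$-quasiregular} if its differential and its Jacobian satisfy
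\[
	\abs{Df}^n \leq K J_f
\]
almost everywhere. A self-map $f$ is \emph{uniformly quasiregular} if all of its iterates $f^j$ are $K$-quasiregular with one and the same $K$. A closed, connected, oriented $M$ is \emph{quasiregularly elliptic} if it receives a non-constant quasiregular map from $\R^n$. It is \emph{uniformly quasiregularly elliptic} if it carries a uniformly quasiregular self-map which is neither constant nor injective.

The second property implies the first \cite{MMP}, and the two agree in dimensions two and three \cite{Kangaslampi}. Rickman \cite{Rickman_sum} proved that $(\S^2 \times \S^2) \connsum (\S^2 \times \S^2)$ has the first property, and Martin, Mayer, and Peltonen \cite{MMP} asked whether it has the second. Kangasniemi \cite{Kan} found the answer.

\begin{thm}[Kangasniemi]\label{thm:main}
	Every non-constant uniformly quasiregular self-map of $(\S^2 \times \S^2) \connsum (\S^2 \times \S^2)$ is injective.
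\end{thm}

He deduced this from the following obstruction, where $b_2^+$ and $b_2^-$ are the positive and negative indices of the intersection form. The manifold of Theorem \ref{thm:main} has $b_2^+ = b_2^- = 2$.

\begin{thm}[Kangasniemi]\label{thm:betti}
	If a closed, connected, oriented Riemannian $4$-manifold is uniformly quasiregularly elliptic, then each of $b_2^+$ and $b_2^-$ equals $0$, $1$, or $3$.
\end{thm}

The purpose of this paper is to give a short and elementary proof of these two theorems.

\subsection{Almost periodic forms}

Let $f$ be a non-constant non-injective uniformly quasiregular self-map of $M$. For a suitable measurable metric, the operator $T = (\deg f)^{-k/n} f^*$ is an isometry on $k$-forms of class $L^{n/k}$. We call a form \emph{almost periodic} if its $T$-orbit is relatively compact. Exact forms tend weakly to zero under iteration of $T$, while the pairing $\int_M \alpha \wedge \beta$ is $T$-invariant. So an almost periodic form pairs to zero with every exact form. In other words, it is closed.

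This turns a differential equation into a condition which survives pointwise algebraic operations. If $n = 4$ and $b_2^+ = 2$, we take two closed self-dual forms and complete them pointwise to an orthogonal frame of the rank three bundle of self-dual forms. The operator $T$ sends the third form to plus or minus itself. The third form is therefore closed, and so $b_2^+ \geq 3$.

\subsection{Higher dimensions}

The method is not tied to dimension four. With a little more work, it gives the following.

\begin{thm}\label{thm:invariants}
	Let $M$ be a closed, connected, oriented Riemannian $n$-manifold, $n \geq 2$, which is uniformly quasiregularly elliptic. Then, for some closed subgroup $G \subset \SO(n)$, there is an isomorphism of graded algebras
	\[
		H^*(M; \R) \cong (\wedge^* \R^n)^G,
	\]
	where the right side is the algebra of $G$-invariant elements of $\wedge^* \R^n$.
\end{thm}

Rotations preserve the Clifford product and commute with the Hodge star, so $(\wedge^* \R^n)^G$ is closed under both. Hence Theorem \ref{thm:invariants} contains the embedding which \cite[Theorems 1.3--1.6]{Kan} provide for uniformly quasiregularly elliptic manifolds. We do not treat the abstract conformally formal manifolds of \cite{Kan}.

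\subsection{Relation to earlier work}

To our knowledge, the only previous proof of Theorems \ref{thm:main} and \ref{thm:betti} is the one in \cite{Kan}. The embedding theorem of Heikkil\"a and Pankka \cite{HP} gives $b_2^\pm \leq 3$, but it holds for all closed quasiregularly elliptic manifolds and so cannot exclude the value $2$.

Several ideas below come from \cite{Kan} and its predecessor \cite{Kan_sharp}. These are the use of the isometry $T$, the pointwise orthogonality of harmonic forms (compare also Kotschick \cite{Kotschick}), and the role of the cross product of self-dual forms. Lemma \ref{lem:decay} is a version of \cite[Lemma 9.3]{Kan}, which goes back to Okuyama and Pankka \cite{OP}. The argument for Proposition \ref{prop:key}\ref{item:exact} appears within the proof of \cite[Lemma 9.4]{Kan}. Separating compact orbits from weakly null ones is a classical device of operator theory; see de Leeuw and Glicksberg \cite{dLG}.

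What is new is the duality argument for Proposition \ref{prop:key}\ref{item:closed}, and the use of almost periodic forms as the basic object. In \cite[Lemma 9.5]{Kan}, eigenforms of $f^*$ with higher integrability are shown to be harmonic by means of a non-linear Hodge decomposition. Our argument takes a few lines and applies to every almost periodic form. As a result, we need none of the following ingredients of \cite{Kan}: the non-linear Hodge theory and higher integrability results of \cite{ISS}, conformal cohomology, the diagonalization theorem of \cite{KP}, the equilibrium measure of \cite{OP}, complex coefficients, and Clifford algebras. No result of \cite{Kan} or \cite{Kan_sharp} is assumed.

\subsection{Structure of this paper}

Section \ref{sect:prelim} sets up the operator $T$, and Section \ref{sect:ap} contains the key proposition. Theorems \ref{thm:main} and \ref{thm:betti} are proved in Section \ref{sect:four}. Section \ref{sect:higher} proves Theorem \ref{thm:invariants} and is not needed for the other two theorems.

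\section{Quasiregular maps and conformal structures}\label{sect:prelim}

Throughout, $M$ is a closed, connected, oriented $n$-manifold, $n \geq 2$, with a smooth metric $g_0$. We fix a non-constant non-injective map $f \colon M \to M$ whose iterates are all $K$-quasiregular.

\subsection{Standard facts}

We use three basic properties of a non-constant quasiregular map $h \colon M \to M$. See \cite[Chapters I and II]{Rickman_book} and \cite[Lemma 3.6]{IM_even}, or \cite{Kan_notes} for an exposition on manifolds.
\begin{enumerate}[label=(Q\arabic*)]
	\item\label{Q1} At almost every point, $h$ is differentiable and $J_h > 0$. Preimages of null sets are null.
	\item\label{Q2} Every integrable $n$-form $\eta$ satisfies $\int_M h^*\eta = (\deg h) \int_M \eta$. If $h$ is not injective, then $\deg h \geq 2$.
	\item\label{Q3} If $\tau$ is a smooth form, then $d(h^*\tau) = h^* d\tau$ in the sense of distributions.
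\end{enumerate}
By \ref{Q1}, the chain rule holds almost everywhere for the iterates of $f$.

\subsection{The invariant metric}

The following lemma is due to Iwaniec and Martin \cite[Theorem 5.1]{IM_semigroups}, after Tukia \cite{Tukia}. For completeness we include a proof. It uses the familiar ellipsoid of inertia of a norm, as in \cite{MT}.

\begin{lemma}\label{lem:metric}
	There is a measurable Riemannian metric $g$ on $M$, uniformly comparable to $g_0$, such that
	\[
		A_x = J_f(x)^{-1/n} Df(x) \colon T_x M \to T_{f(x)} M
	\]
	is an orientation-preserving $g$-isometry for almost every $x$.
\end{lemma}
\begin{proof}
	For almost every $x$ and all $v \in T_x M$, put
	\[
		N_x(v) = \limsup_{j \to \infty} J_{f^j}(x)^{-1/n} \abs{Df^j(x) v}_{g_0}.
	\]
	The distortion bound gives $K^{-1}\abs{v}_{g_0} \leq N_x(v) \leq K \abs{v}_{g_0}$, so $N_x$ is a norm. The chain rule gives $N_{f(x)}(A_x v) = N_x(v)$. For $\xi, \zeta \in T_x^* M$, let $\ip{\xi}{\zeta}$ be the average of $\xi(v)\zeta(v)$ over the unit ball of $N_x$. This inner product is measurable in $x$ and uniformly comparable to that of $g_0$. It is preserved by $A_x^*$, since $A_x$ is linear and carries one unit ball onto the other. Take $g$ to be the dual metric.
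\end{proof}

From now on $\ip{\cdot}{\cdot}$, $\abs{\cdot}$, $\hodge$, and $\vol$ refer to $g$.

\subsection{The normalized pull-back}

For $0 \leq k \leq n$, let $\cL^k$ be the space of real $k$-forms of class $L^{n/k}$, where $n/0 = \infty$. We write $\norm{\cdot}$ for its norm. On $k$-forms we set $T = (\deg f)^{-k/n} f^*$, so that
\begin{equation}\label{eq:T}
	(T\omega)_x = s(x)^k A_x^* \omega_{f(x)}, \qquad \text{where } s = (J_f/\deg f)^{1/n}.
\end{equation}
The operator $T$ respects wedge products, and by \ref{Q2} it preserves integrals of $n$-forms. For $k \geq 1$, formula \eqref{eq:T} gives
\begin{equation}\label{eq:density}
	\abs{T\omega}^{n/k} \vol = T\bigl(\abs{\omega}^{n/k} \vol\bigr).
\end{equation}
Hence $T$ is a linear isometry of $\cL^k$ into itself for $k \geq 1$. On $\cL^0$ it does not increase the norm.

For $1 \leq k \leq n$, let $B^k$ be the closure in $\cL^k$ of the smooth exact forms, and let $Z^k \subset \cL^k$ be the space of weakly closed forms. Thus, for $k < n$,
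\[
	Z^k = \Bigl\{ \omega \in \cL^k : \int_M \omega \wedge \eta = 0 \text{ for all } \eta \in B^{n-k} \Bigr\}.
\]
In the top degree $Z^n = \cL^n$. Since $M$ is connected, smooth $n$-forms with integral zero are exact, so $B^n$ consists of all forms in $\cL^n$ with integral zero.

\section{Almost periodic forms}\label{sect:ap}

In this section we let $1 \leq k \leq n$. We first show that exact forms disappear under iteration.

\begin{lemma}\label{lem:decay}
	If $\eta \in B^k$, then $\int_M T^j \eta \wedge \varphi \to 0$ as $j \to \infty$ for every smooth $(n-k)$-form $\varphi$.
\end{lemma}
\begin{proof}
	Since $T$ is an isometry, we may assume that $\eta = d\tau$ with $\tau$ smooth. By \ref{Q3}, $T^j d\tau = (\deg f)^{-j/n}\, d\, T^j \tau$. Therefore
	\begin{align*}
		\Bigl\lvert \int_M T^j \eta \wedge \varphi \Bigr\rvert
		&= (\deg f)^{-j/n} \Bigl\lvert \int_M T^j \tau \wedge d\varphi \Bigr\rvert
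		\leq (\deg f)^{-j/n} \norm{\tau} \norm{d\varphi}.
	\end{align*}
	This tends to zero because $\deg f \geq 2$.
\end{proof}

\begin{defn}
	A form $\omega \in \cL^k$ is \emph{almost periodic} if $\{T^j \omega : j \geq 0\}$ is relatively compact in $\cL^k$.
\end{defn}

Every element of a finite-dimensional $T$-invariant subspace is almost periodic, since its orbit is bounded. Continuous operations which commute with $T$ preserve almost periodicity. By H\"older's inequality, these include wedge products as well as linear combinations.

\begin{prop}\label{prop:key}
	Let $\omega \in \cL^k$ be almost periodic.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item\label{item:closed} The form $\omega$ is weakly closed.
		\item\label{item:exact} If $\omega \in B^k$, then $\omega = 0$. In particular, two almost periodic $n$-forms with the same integral are equal.
	\end{enumerate}
\end{prop}
\begin{proof}
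	Choose a sequence of indices $j \to \infty$ along which $T^j \omega$ converges in norm to a form $\omega_\infty$.

	For \ref{item:closed}, we may assume $k < n$. Let $\eta \in B^{n-k}$, and let $\varphi$ be a smooth $k$-form. Then
	\[
		\Bigl\lvert \int_M \omega \wedge \eta \Bigr\rvert
		= \Bigl\lvert \int_M T^j\omega \wedge T^j\eta \Bigr\rvert
		\leq \norm{T^j \omega - \varphi} \norm{\eta} + \Bigl\lvert \int_M \varphi \wedge T^j\eta \Bigr\rvert.
	\]
	By Lemma \ref{lem:decay}, the right side tends to $\norm{\omega_\infty - \varphi}\norm{\eta}$ along our sequence. A suitable choice of $\varphi$ makes this as small as we like, so $\int_M \omega \wedge \eta = 0$.

	For \ref{item:exact}, Lemma \ref{lem:decay} gives $\omega_\infty = 0$. Since $T$ is an isometry, $\norm{\omega} = \norm{\omega_\infty} = 0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:betti}}\label{sect:four}

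Let now $n = 4$. Then $\cL^2$ is a Hilbert space with inner product $(\alpha, \beta) = \int_M \alpha \wedge \hodge\beta$, and $\hodge$ is an isometric involution of it. We put
\[
	\cH^\pm = \{ \omega \in Z^2 : \hodge\omega = \pm\omega \}.
\]
The dimension count in the next lemma is standard; compare \cite{DS}.

\begin{lemma}\label{lem:selfdual}
	We have $\dim \cH^\pm = b_2^\pm$ and $T\cH^\pm \subset \cH^\pm$.
\end{lemma}
\begin{proof}
	Let $\cH_0$ and $\hodge_0$ be the space of harmonic $2$-forms and the Hodge star of the smooth metric $g_0$. Taking closures in the classical Hodge decomposition \cite[Theorem 6.8]{Warner} gives the $g_0$-orthogonal sum $\cL^2 = B^2 \oplus \cH_0 \oplus \hodge_0 B^2$. As $Z^2$ is the $g_0$-orthogonal complement of $\hodge_0 B^2$, we get $Z^2 = B^2 \oplus \cH_0$. Hence $Z^2/B^2 \cong H^2(M;\R)$, and $\int_M \alpha \wedge \beta$ descends to the intersection form.

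	The $g$-orthogonal complement of $B^2$ in $Z^2$ is
	\[
		\{\omega \in Z^2 : \hodge\omega \in Z^2\} = \cH^+ \oplus \cH^-,
	\]
	and it maps isomorphically onto $Z^2/B^2$. The two summands are orthogonal, and $\int_M \alpha \wedge \beta = \pm(\alpha,\beta)$ for $\beta \in \cH^\pm$. Thus $\dim \cH^\pm = b_2^\pm$.

	Smooth closed forms are dense in $Z^2 = B^2 \oplus \cH_0$, and $T$ maps them into $Z^2$ by \ref{Q3}. So $TZ^2 \subset Z^2$. Finally, $T$ commutes with $\hodge$ on $2$-forms by \eqref{eq:T}.
\end{proof}

The self-dual $2$-covectors of $\R^4$ form a three-dimensional inner product space. Fix an orientation of it. The group $\SO(4)$ is connected, so it acts on this space by rotations. Consequently, for almost every $x$, the space $\Lambda^+_x$ of self-dual $2$-covectors at $x$ has a well-defined cross product $\times$, and the maps $A_x^*$ preserve these products.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
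	Reversing the orientation of $M$ leaves $J_f$ unchanged and exchanges $b_2^+$ with $b_2^-$. So it suffices to consider $m = b_2^+$, and we may assume $m \geq 1$.

	Let $\omega_1, \dots, \omega_m$ be an orthonormal basis of $\cH^+$. By Lemma \ref{lem:selfdual}, these forms are almost periodic. So are the $4$-forms $\omega_i \wedge \omega_j = \ip{\omega_i}{\omega_j}\vol$, whose integrals are $\delta_{ij}$. Proposition \ref{prop:key}\ref{item:exact} now yields
	\begin{equation}\label{eq:orthogonal}
		\ip{\omega_i}{\omega_j} = \delta_{ij} \abs{\omega_1}^2 \quad \text{almost everywhere.}
	\end{equation}
	Since $\omega_1 \neq 0$ on a set of positive measure and $\dim \Lambda_x^+ = 3$, it follows that $m \leq 3$.

	Suppose that $m = 2$, and define the self-dual form
	\[
		\omega_3 = \frac{\omega_1 \times \omega_2}{\abs{\omega_1}},
	\]
	with $\omega_3 = 0$ where $\omega_1 = 0$. By \eqref{eq:orthogonal}, $\abs{\omega_3} = \abs{\omega_1}$. Thus $\omega_3$ is a unit vector of $\cL^2$ orthogonal to $\omega_1$ and $\omega_2$.

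	The isometry $T$ acts on the plane $\cH^+$ by an orthogonal matrix $Q$. Hence $T\omega_1 \times T\omega_2 = (\det Q)\, \omega_1 \times \omega_2$, and \eqref{eq:orthogonal} gives $\abs{T\omega_1} = \abs{\omega_1}$ almost everywhere. Using \eqref{eq:T}, we obtain
	\[
		T\omega_3 = \frac{T\omega_1 \times T\omega_2}{\abs{T\omega_1}} = (\det Q)\, \omega_3 = \pm \omega_3.
	\]
	So $\omega_3$ is almost periodic, and it is weakly closed by Proposition \ref{prop:key}\ref{item:closed}. Then $\omega_1, \omega_2, \omega_3$ are three orthonormal elements of the plane $\cH^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	The intersection form of $(\S^2 \times \S^2) \connsum (\S^2 \times \S^2)$ is the sum of two hyperbolic planes. Hence $b_2^+ = 2$, which Theorem \ref{thm:betti} excludes.
\end{proof}

\section{Proof of Theorem \ref{thm:invariants}}\label{sect:higher}

We return to general $n$. If $M$ has the real cohomology of a sphere, Theorem \ref{thm:invariants} holds with $G = \SO(n)$. We therefore assume that $H^k(M;\R) \neq 0$ for some $0 < k < n$.

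We use one more known result, the linear $L^p$ Hodge decomposition \cite[Proposition 6.5]{Scott}. It shows that, for $1 < p < \infty$, a weakly closed $L^p$-form is the sum of a unique smooth $g_0$-harmonic form and the differential of a $W^{1,p}$-form. Together with the description of $B^n$ in Section \ref{sect:prelim}, this implies for $1 \leq k \leq n$ that smooth closed forms are dense in $Z^k$ and that $Z^k/B^k \cong H^k(M;\R)$. By density, the wedge product induces the cup product, and \ref{Q3} gives $TZ^k \subset Z^k$.

\subsection{Representation of cohomology}

Let $\cA^k$ be the space of almost periodic $k$-forms for $k \geq 1$, and let $\cA^0$ consist of the constants. Their direct sum $\cA^*$ is a $T$-invariant graded algebra.

\begin{lemma}\label{lem:representation}
	The map $\omega \mapsto [\omega]$ is an isomorphism of algebras $\cA^* \to H^*(M;\R)$. Moreover, there is a measurable function $\rho \geq 0$, positive on a set of positive measure, such that almost everywhere
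	\begin{equation}\label{eq:rho}
		\rho = s \cdot (\rho \circ f) \qquad \text{and} \qquad \abs{\omega} = \norm{\omega} \rho^k
	\end{equation}
	for each $\omega \in \cA^k$, $1 \leq k \leq n$.
\end{lemma}
\begin{proof}
	The map is a well-defined injective homomorphism by Proposition \ref{prop:key}.

	Let $0 < k < n$, and let $\cH^k$ be the set of forms in $Z^k$ which minimize the norm in their class modulo $B^k$. Every class contains such a form, since $\cL^k$ is reflexive. Write $\omega^\dagger = \abs{\omega}^{n/k - 2} \hodge\omega$, with $\omega^\dagger = 0$ where $\omega = 0$. By differentiating the convex functions $t \mapsto \norm{\omega + t\eta}^{n/k}$ for $\eta \in B^k$, we see that
	\begin{equation}\label{eq:harmonic}
		\cH^k = \{ \omega \in Z^k : \omega^\dagger \in Z^{n-k} \}.
	\end{equation}
	Formula \eqref{eq:T} gives $(T\omega)^\dagger = T(\omega^\dagger)$, so $T\cH^k \subset \cH^k$.

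	Bounded subsets of $\cH^k$ are relatively compact. Indeed, suppose that $\omega_i \in \cH^k$ converge weakly to $\omega \in Z^k$. Then $[\omega_i] \to [\omega]$ in the finite-dimensional space $Z^k/B^k$. Using the quotient norm, we get $\norm{\omega_i} = \norm{[\omega_i]} \to \norm{[\omega]} \leq \norm{\omega}$, so $\omega_i \to \omega$ in norm by uniform convexity. It follows that $\cH^k \subset \cA^k$. This proves surjectivity in degree $k$, and injectivity then gives $\cH^k = \cA^k$.

	By \eqref{eq:density}, the continuous map $\omega \mapsto \abs{\omega}^{n/k}\vol$ sends $\cA^k$ into $\cA^n$ for $1 \leq k \leq n$. Since $\cA^k \neq 0$ for some $0 < k < n$, there is a form $\mu = \rho^n \vol \in \cA^n$ with $\rho \geq 0$ and $\int_M \mu = 1$. This proves surjectivity in degree $n$. Proposition \ref{prop:key}\ref{item:exact} gives $T\mu = \mu$ and $\abs{\omega}^{n/k}\vol = \norm{\omega}^{n/k}\mu$, which is \eqref{eq:rho}.
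\end{proof}

\subsection{Pointwise operations}

Let $k, k_1, \dots, k_m \in \{1, \dots, n\}$, and let $W = \bigoplus_i \wedge^{k_i}\R^n$. An $\SO(n)$-equivariant map $P \colon W \to \wedge^k \R^n$ can be applied to covectors on $M$, by means of any positive $g$-orthonormal frame. For $\alpha_i \in \cA^{k_i}$, we define
\[
	\widetilde P(\alpha_1, \dots, \alpha_m) = \rho^k P(\rho^{-k_1}\alpha_1, \dots, \rho^{-k_m}\alpha_m)
\]
where $\rho > 0$, and we let this form vanish elsewhere.

\begin{lemma}\label{lem:operations}
	If $P$ is continuous and equivariant, then $\widetilde P$ takes values in $\cA^k$.
\end{lemma}
\begin{proof}
	By the second identity in \eqref{eq:rho}, the map $\alpha \mapsto \rho^{-k_i}\alpha$ is a linear isometry from $\cA^{k_i}$ into the bounded forms on $\{\rho > 0\}$. As $\rho^k \in L^{n/k}$ and $P$ is uniformly continuous on bounded sets, $\widetilde P$ is a continuous map from the finite-dimensional space $\prod_i \cA^{k_i}$ to $\cL^k$. It commutes with $T$, by equivariance, \eqref{eq:T}, and the first identity in \eqref{eq:rho}. Hence its values are almost periodic.
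\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariants}]
	Choose a basis $\omega_1, \dots, \omega_m$ of $\bigoplus_{k \geq 1}\cA^k$ with $\omega_i \in \cA^{k_i}$, and define $W$ with these degrees. Fix a pointwise representative of each $\omega_i$, and extend this choice linearly. The following countably many identities hold almost everywhere:
	\begin{itemize}
		\item the expansion of each $\omega_i \wedge \omega_j$ in the basis;
		\item the identity $\abs{\omega} = \norm{\omega}\rho^k$, for each rational combination $\omega$ of the basis elements of degree $k$;
		\item the expansion of $\widetilde P(\omega_1, \dots, \omega_m)$ in the basis, where $P$ runs through a countable basis of the equivariant polynomial maps $W \to \wedge^k\R^n$, for each $k \geq 1$.
	\end{itemize}
	Pick a point $x$ with $\rho(x) > 0$ at which all of them hold, and identify $T_x^*M$ with $\R^n$ by an orientation-preserving isometry. Set $\Phi(\omega) = \rho(x)^{-k}\omega_x$ for $\omega \in \cA^k$. By the first family of identities, $\Phi \colon \cA^* \to \wedge^*\R^n$ is a homomorphism of graded algebras. By the second family and continuity, it is injective. Let $V$ be its image, and let $v = (\Phi(\omega_1), \dots, \Phi(\omega_m)) \in W$. By the third family, $P(v) \in V$ for every equivariant polynomial map $P \colon W \to \wedge^k\R^n$.

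	Let $G \subset \SO(n)$ be the stabilizer of $v$. Clearly $V \subset (\wedge^*\R^n)^G$, and we prove the reverse inclusion by a standard averaging argument. Let $w \in \wedge^k\R^n$ be $G$-invariant, where $k \geq 1$. Then $\gamma v \mapsto \gamma w$ is a well-defined continuous map on the compact orbit $\SO(n)v$. Given $\varepsilon > 0$, the Weierstrass approximation theorem provides a polynomial map $R \colon W \to \wedge^k\R^n$ with $\abs{R(\gamma v) - \gamma w} < \varepsilon$ for all $\gamma \in \SO(n)$. Its average with respect to the Haar probability measure,
	\[
		P(u) = \int_{\SO(n)} \gamma^{-1} R(\gamma u) \, d\gamma,
	\]
	is an equivariant polynomial map with $\abs{P(v) - w} < \varepsilon$. Since $P(v) \in V$ and $V$ is closed, we get $w \in V$. Hence $V = (\wedge^*\R^n)^G$, and Lemma \ref{lem:representation} completes the proof.
\end{proof}

\begin{rem}
	The set in \eqref{eq:harmonic} is the set of $(n/k)$-harmonic $k$-forms studied in \cite{Kan}. The equality $\cH^k = \cA^k$ explains why these solutions of a non-linear equation form a vector space, and why they are closed under wedge products. Together with $\cA^n = \R\mu$, it shows that the conformal class of $g$ is conformally formal in the sense of \cite{Kan}.
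\end{rem}

\end{document}
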